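\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Topological complexity and category of elliptic spaces]{On the relation between rational topological complexity and LS-category for elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether pure elliptic spaces satisfy $\TC_0=2\cat_0+\chi_\pi$. When the differential has constant length, we prove that the formula holds exactly for the spaces which are formal or coformal. For general pure spaces, we show that even the inequality $\TC_0\leq 2\cat_0+\chi_\pi$ can fail. We also establish a lower bound of $\TC_0$ for all pure elliptic spaces. It is attained by a family of homogeneous spaces on which the error in the formula is unbounded.
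\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a path-connected space. Farber's topological complexity $\TC(S)$ \cite{Fa} is the smallest $p$ such that $S\times S$ is a union of $p+1$ open sets, over each of which the end-point fibration $S^{[0,1]}\to S\times S$ has a section. It lies between the Lusternik--Schnirelmann category $\cat(S)$ and $2\cat(S)$. When $S$ is simply connected and of finite type, we write $\TC_0(S)$ and $\cat_0(S)$ for the invariants of its rationalization. They bound $\TC(S)$ and $\cat(S)$ from below, and depend only on the minimal Sullivan model $(\Lambda V,d)$ of $S$.

This article concerns elliptic spaces, for which $V$ and $H^*(\Lambda V,d)$ are finite dimensional. Such a space is pure if $dV^{even}=0$ and $dV^{odd}\subset\Lambda V^{even}$, as happens for simply connected compact homogeneous spaces. Its differential has constant length $k$ if $dV\subset\Lambda^kV$, and the case $k=2$ is called coformal. We put $\chi_\pi(S)=\dim V^{even}-\dim V^{odd}$.

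Hamoun, Rami and Vandembroucq \cite{HRV1} set out to express $\TC_0$ of a pure elliptic space through $\cat_0$. They obtained the formula
\begin{equation}\label{formula}
\TC_0(S)=2\cat_0(S)+\chi_\pi(S)
\end{equation}
for formal spaces and for several coformal families. In \cite{HRV2} they proved the inequality $\leq$ for every differential of constant length. Hamoun \cite{H} extended this inequality to higher topological complexity, and recorded that the equality was not known without formality. Our first result determines when it holds in constant length.

\begin{theorem}\label{thA}
Let $S$ be a pure elliptic space whose differential has constant length. Then \eqref{formula} holds if and only if $S$ is formal or coformal. In every other case
$$\TC_0(S)\leq 2\cat_0(S)+\chi_\pi(S)-2.$$
\end{theorem}

Thus, in length at least three, $\TC_0$ detects formality. To measure how far \eqref{formula} can be from the truth, we establish a sharp lower bound which applies to all pure spaces.

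\begin{theorem}\label{thB}
Let $S$ be a pure elliptic space with $n=\dim V^{even}\geq1$ and $dV\subset\Lambda^{\geq k}V$, where $k\geq2$. Then
$$\TC_0(S)\geq 2\left\lfloor\frac{(n+1)k}{2}\right\rfloor-2-\chi_\pi(S).$$
Equality holds whenever $dV^{odd}=\Lambda^kV^{even}$. For all $n$ and $k$, this condition is satisfied by some homogeneous space.
\end{theorem}

For these homogeneous spaces, the right-hand side of \eqref{formula} exceeds $\TC_0$ by at least $(n-1)(k-2)$. For instance, a quotient of $(S^5)^4$ by a $2$-torus has $\TC_0=8$, where \eqref{formula} predicts $10$. Taking $k=2$, which is always allowed, we also see that every pure elliptic space satisfies
\begin{equation}\label{dimV}
\TC_0(S)\geq\dim\pi_*(S)\otimes\Q .
\end{equation}
This is an analogue of the inequality $\cat_0(S)\geq\dim\pi_{odd}(S)\otimes\Q$ of F\'elix and Halperin \cite{FH}.

There remains the possibility that the upper bound of \cite{HRV2} holds for all pure spaces. We show that it does not.

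\begin{theorem}\label{thC}
There exist pure elliptic spaces $S$ such that
$$\TC_0(S)\geq 2\cat_0(S)+\chi_\pi(S)+2.$$
\end{theorem}

In Section \ref{sec3} we reduce the computation of $\TC_0$ to a question on the fundamental class, and deduce that $\TC_0$ of any elliptic space has the parity of its formal dimension. Theorems \ref{thA} and \ref{thB} are proved in Sections \ref{sec4} and \ref{sec5}. There we also show that the only pure elliptic spaces with $\TC_0=\cat_0$ are rationally products of odd spheres. Theorem \ref{thC} is proved in Section \ref{sec6}. Finally, we extend \eqref{dimV} to coformal elliptic spaces which are not pure, and show that it fails for general elliptic spaces.

\section{Preliminaries}\label{sec2}
Our general reference is \cite{FHT}. All models are minimal, simply connected and defined over $\Q$. We write $\cat(\Lambda V)$ and $\TC(\Lambda V)$ for the rational invariants of the corresponding space, and we set
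$$n=\dim V^{even},\qquad m=\dim V^{odd}.$$
Homogeneous bases of $V^{even}$ and $V^{odd}$ are denoted by $x_1,\dots,x_n$ and $y_1,\dots,y_m$.

We recall some facts from \cite[\S32]{FHT}. A model with $\dim V<\infty$ is elliptic exactly when $\Lambda V/(V^{odd},dV^{odd})$ is finite dimensional. In that case $m\geq n$, and the top cohomology is one dimensional, in degree
$$\sum_a|y_a|-\sum_i(|x_i|-1).$$
This number is the formal dimension, and it has the parity of $m-n$. A cocycle of this degree which is not a coboundary will be called \emph{fundamental}. An elliptic model with $m=n$ is formal.

By \cite{FHL}, $\cat$ is additive on tensor products. For an elliptic model, it is the largest $p$ such that $\Lambda^{\geq p}V$ contains a fundamental cocycle. If moreover $dV\subset\Lambda^kV$, then by \cite{LM2}
\begin{equation}\label{LM}
\cat(\Lambda V)=m+n(k-2).
\end{equation}

Put $E=\Lambda V\otimes\Lambda V$. We write $v=v\otimes1$, $v'=1\otimes v$ and $\hat v=v'-v$. Then $E=\Lambda(V\oplus\hat V)$, and $\hat V$ generates the kernel $I$ of the multiplication. We abbreviate $\hat x_i$ to $h_i$, and denote by $\sigma$ the involution of $E$ which exchanges the two factors. By Carrasquel's theorem \cite{C}, $\TC(\Lambda V)$ is the least $p$ such that $E\to E/I^{p+1}$ has a homotopy retraction. This means that a relative Sullivan model $E\to E\otimes\Lambda Z$ of the projection has a retraction of commutative differential graded algebras (cdgas).

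It will be convenient to write a pure model as a Koszul cochain complex. Consider a pure elliptic model $\Q[z_1,\dots,z_r]\otimes\Lambda(w_1,\dots,w_q)$ with $dw_a=\phi_a$. Let $e_a=\partial/\partial w_a$ and $\cC^j=\Q[z]\otimes\Lambda^j(e_1,\dots,e_q)$. Evaluation on $w_1\cdots w_q$ identifies $\cC=\bigoplus\cC^j$ with the model, and $d$ becomes left multiplication by
$$D=\sum_a\phi_ae_a .$$
The next lemma is a form of the description of the fundamental class in \cite{LM1}.

\begin{lemma}\label{det}
Write $D=\sum z_iA_i$, with $A_i\in\cC^1$ of degree $1-|z_i|$.
\begin{itemize}
\item[(i)] The product $A_1\cdots A_r$ is a fundamental cocycle. Its class does not depend on the choice of the $A_i$, even after extending scalars to a commutative $\Q$-algebra.
\item[(ii)] Make a linear change of the $\phi_a$, not necessarily respecting degrees, and the dual change of the $e_a$, so that $\phi_1,\dots,\phi_r$ is a regular sequence in the local ring at the origin. Then $e_1\cdots e_r$ has a non-zero coefficient in every fundamental cocycle.
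\end{itemize}
\end{lemma}
\begin{proof}
The product is annihilated by $D$ and has the required degree. Two decompositions of $D$ are related by finitely many moves
$$(A_i,A_j)\longmapsto(A_i+z_jB,\,A_j-z_iB).$$
Such a move changes the product by $\pm DB\prod_{l\neq i,j}A_l$, which is a coboundary.

A general linear change has the property in (ii). The coefficient of $e_1\cdots e_r$ in a coboundary belongs to $(\phi_1,\dots,\phi_r)$. Its coefficient in $A_1\cdots A_r$ is the determinant of a matrix expressing $\phi_1,\dots,\phi_r$ in terms of $z_1,\dots,z_r$. This determinant generates the socle of the local complete intersection defined by $\phi_1,\dots,\phi_r$ \cite[\S2.3]{BH}. Hence the product is not a coboundary, and (ii) follows as well.
\end{proof}

In particular, the component in $\cC^r$ of a fundamental cocycle is again fundamental.

When $\Lambda V$ is pure, with $dy_a=f_a(x)$, we apply this description to $E$, with odd generators $y_a,\hat y_a$. We get $\cC=\Q[x,h]\otimes\Lambda(e_a,\hat e_a)$ and
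\begin{equation}\label{D}
D=\sum_a f_a(x)\,e_a+\sum_a\bigl(f_a(x+h)-f_a(x)\bigr)\hat e_a .
\end{equation}
We give $h_i$ the \emph{weight} $1$, give $\hat e_a$ the weight $-1$, and give $x_i$ and $e_a$ the weight $0$. An element has weight $\geq w$ if all its monomials do. These elements correspond exactly to $I^{m+w}$.

\section{Rational topological complexity and the fundamental class}\label{sec3}
For Poincar\'e duality spaces, the module and homology approximations of $\TC_0$ coincide \cite{CKV}. Our upper bounds require a statement about $\TC_0$ itself, which we obtain for elliptic spaces by inverting even generators.

\begin{proposition}\label{weight}
Let $(\Lambda V,d)$ be elliptic. Then $\TC(\Lambda V)$ is the largest integer $p$ such that $I^p$ contains a fundamental cocycle of $E$.
\end{proposition}
\begin{proof}
A morphism with a homotopy retraction is injective in cohomology, so $\TC(\Lambda V)\geq p$. If $n=0$, then $p=m$ and $I^{m+1}=0$, and we are done. Assume $n\geq1$.

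For a set $\Sigma$ of even generators of $E$, let $\check C_\Sigma$ be the total complex of
$$E\longrightarrow\bigoplus_{z\in\Sigma}E[z^{-1}]\longrightarrow\cdots\longrightarrow E[\Sigma^{-1}].$$
In each term, let $F^j$ be spanned by the Laurent monomials whose total exponent in $\hat V$ is at least $j$. These are subcomplexes, and $F^jE=I^j$, where $I^j=E$ for $j\leq 0$. Working one monomial at a time, we see that the displayed sequence is exact except at its right end. The cokernel $M_\Sigma$ has as a basis the monomials with negative exponent in every $z\in\Sigma$. Hence $F^j\check C_\Sigma\to F^jM_\Sigma$ is a quasi-isomorphism up to a shift.

By ellipticity, a power of any even generator $z$ has the form $da+\nu$, with $\nu$ in the nilpotent ideal generated by the odd generators. Once $z$ is inverted, $da$ is a unit and $1=d(a(da)^{-1})$. All the localizations above are therefore acyclic, and the projection $\check C_\Sigma\to E$ is a quasi-isomorphism.

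First let $\Sigma$ consist of all the $x_i$ and $h_i$. Let $\Res\colon M_\Sigma\to\Q$ be the coefficient of
$$\prod_a y_a\hat y_a\Big/\prod_i x_ih_i .$$
The differential of a generator does not involve that generator. Thus every coboundary is a sum of partial derivatives, and $\Res\circ d=0$. The pairing $\Res(ab)$ identifies the complex $M_\Sigma$ with the graded dual of $E$, up to a shift. It identifies $F^{m-n-p}M_\Sigma$ with the annihilator of $I^{p+1}$.

By the choice of $p$, there is a homogeneous linear form on $E$ which vanishes on $dE+I^{p+1}$ but not on a fundamental cocycle. It represents the class of lowest degree in $H(M_\Sigma)$, which corresponds to a non-zero multiple of $1\in H(E)$. Consequently $1$ lifts to a cocycle of $F^{m-n-p}\check C_\Sigma$.

Now project to $\check C_h$, where $h=\{h_1,\dots,h_n\}$, and let $\check C^+$ be this \v Cech complex without its initial term $E$. We have just shown that $1$ is a coboundary in $F^{m-n-p}\check C^+$. Put $j=m-n+1\geq1$. Since $F^jM_h=0$, the map $I^j\to F^j\check C^+$ is a quasi-isomorphism.

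We replace $\check C^+$ by its Thom--Sullivan cdga $\cT$ (see \cite{N}). Its elements are the families
$$a_J\in A_{PL}(\Delta_J)\otimes E[h_i^{-1}:i\in J],\qquad \emptyset\neq J\subset\{1,\dots,n\},$$
which are compatible with restriction to faces. Here $\Delta_J$ is the simplex with vertex set $J$. Integration over the simplices gives quasi-isomorphisms $F^l\cT\to F^l\check C^+$, as one sees by filtering by $|J|$. They commute with the maps from $F^lE$. So there is an element
$$\eta\in F^{m-n-p}\cT,\qquad |\eta|=-1,\qquad d\eta=1 .$$
Moreover $E'=E+F^j\cT$ is a sub-cdga of $\cT$. The inclusion $E\to E'$ is a quasi-isomorphism, because $E'/E=F^j\cT/I^j$ is acyclic.

Let $\theta$ be a variable of degree $-1$ with $d\theta=1$, and consider the sub-cdga $E''=E\oplus\theta I^{p+1}$ of $\Lambda\theta\otimes E$. The projection $E''\to E/I^{p+1}$ is a surjective quasi-isomorphism. Since $\eta I^{p+1}\subset F^j\cT$, sending $\theta$ to $\eta$ defines a morphism of $E$-algebras $E''\to E'$. A relative Sullivan model of $E\to E/I^{p+1}$ lifts to $E''$ and so maps to $E'$. This map lifts through $E\to E'$, up to homotopy relative to $E$. (The lifting lemmas are unaffected by negative degrees in the targets.) The result is the required retraction.
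\end{proof}

\begin{corollary}\label{parity}
For every elliptic model, $\TC(\Lambda V)\equiv m-n\pmod 2$.
\end{corollary}
\begin{proof}
Let $\Omega\in I^p$ be fundamental. The involution $\sigma$ acts by $(-1)^p$ on $I^p/I^{p+1}$ and by $(-1)^{m-n}$ on the top cohomology of $E$. If these signs differ, $\Omega+(-1)^{m-n}\sigma\Omega$ is a fundamental cocycle in $I^{p+1}$.
\end{proof}

\section{Lower bounds of $\TC_0$ for pure elliptic spaces}\label{sec4}
In this section $(\Lambda V,d)$ is pure and elliptic, with $n\geq1$. For $k\geq2$ we put
$$N=N(n,k)=2\left\lfloor\frac{(n+1)k}2\right\rfloor-2,\qquad\text{so that}\quad 0\leq N-nk\leq k-2 .$$
We shall construct a fundamental cocycle for each non-trivial $k$-th root of unity, and combine these cocycles so that their terms of low weight cancel. The root $-1$ corresponds to the sums $x_i+x_i'$ which underlie the cocycle of \cite[\S5.1]{HRV1}. We begin with the numerical fact which makes the cancellation possible.

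\begin{lemma}\label{roots}
For $j\in\mathbb Z$, let $c_j=\sum\zeta(\zeta-1)^j$, where $\zeta$ runs over the $k$-th roots of unity other than $1$. The $c_j$ are rational, $c_j=0$ for $1\leq j\leq k-2$, and $c_N\neq0$.
\end{lemma}
\begin{proof}
Rationality follows from Galois invariance. For $j\geq1$ we may include $\zeta=1$ in the sum, and we obtain
$$c_j=k\sum_{i\equiv-1\ (\mathrm{mod}\ k)}(-1)^{j-i}\binom ji .$$
This is zero when $j\leq k-2$. Take $j=N$. If $k$ is even, all the terms have the same sign, and the term $i=k-1$ is non-zero.

Suppose $k$ is odd. Let $W(q)$ count the walks with $N$ steps $\pm1$ from $0$ to $q$, so that $\binom Ni=W(2i-N)$. Then
$$c_N=\pm k\sum_{l\in\mathbb Z}(-1)^lW(q+2lk),$$
with $q=0$ if $n$ is odd and $q=1-k$ if $n$ is even. By the reflection principle, the last sum counts the walks from $0$ to $q$ which avoid $\pm k$. Such walks exist, since $N$ and $q$ are even, $|q|<k$, $|q|\leq N$ and $k\geq3$.
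\end{proof}

\begin{theorem}\label{lower}
If $dV\subset\Lambda^{\geq k}V$, then $\TC(\Lambda V)\geq m-n+N(n,k)$.
\end{theorem}
\begin{proof}
Write $f_a=\sum_\alpha u_{a\alpha}(x)x^\alpha$, where $x^\alpha$ runs over the monomials of length $k$. Set
\begin{align*}
\epsilon_\alpha&=\sum_a u_{a\alpha}(x)e_a+\sum_a\bigl(u_{a\alpha}(x+h)-u_{a\alpha}(x)\bigr)\hat e_a,\\
\hat\epsilon_\alpha&=\sum_a u_{a\alpha}(x+h)\hat e_a .
\end{align*}
These elements have weights $\geq0$ and $\geq-1$ respectively. In auxiliary variables $X=(X_1,\dots,X_n)$, consider the polynomial
$$\Phi(X)=\sum_\alpha X^\alpha\epsilon_\alpha+\sum_\alpha\bigl((X+h)^\alpha-X^\alpha\bigr)\hat\epsilon_\alpha .$$
Its coefficients have weight $\geq0$, and $\Phi(x)=D$ by \eqref{D}. For a scalar $s$ we have
\begin{equation}\label{taylor}
D=\Phi(sh)+\sum_i(x_i-sh_i)A_i(s),\qquad A_i(s)=\int_0^1\frac{\partial\Phi}{\partial X_i}\bigl(\lambda x+(1-\lambda)sh\bigr)\,d\lambda .
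\end{equation}
The coefficient of $s^l$ in $A_i(s)$ has weight $\geq l$.

Let $\zeta\neq1$ be a $k$-th root of unity and $s=(\zeta-1)^{-1}$. Then $(s+1)^k=s^k$, and so
$$\Phi(sh)=s^k\sum_\alpha h^\alpha\epsilon_\alpha=s^k\sum_ih_iB_i,$$
where the $B_i$ are rational, independent of $\zeta$, and of weight $\geq k-1$. Thus
$$D=\sum_i x_iA_i(s)+\sum_ih_i\bigl(s^kB_i-sA_i(s)\bigr).$$
By Lemma \ref{det}, the elements
$$\Omega_\zeta=s^{nk}A_1(s)\cdots A_n(s)B_1\cdots B_n$$
of $\cC\otimes\C$ are fundamental cocycles, and they all have the same class. Expand $\Omega_\zeta=\sum_{l\geq0}s^{nk+l}\Omega_l$. Here $\Omega_l$ is rational, independent of $\zeta$, and of weight $\geq n(k-1)+l$. Now consider
$$\Omega=\sum_\zeta\zeta(\zeta-1)^N\Omega_\zeta=\sum_{l\geq0}c_{N-nk-l}\,\Omega_l .$$
By Lemma \ref{roots}, this is a rational fundamental cocycle, and the terms with $l<N-nk$ vanish. It therefore has weight $\geq N-n$, that is, it lies in $I^{m-n+N}$.
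\end{proof}

Since $N(n,2)=2n$, we obtain \eqref{dimV}. (For $n=0$, it follows directly from Proposition \ref{weight}.) An infinitesimal version of the same construction separates $\TC$ from $\cat$.

\begin{proposition}
If $(\Lambda V,d)$ is pure and elliptic with $n\geq1$, then $\TC(\Lambda V)>\cat(\Lambda V)$. Hence a pure elliptic space has $\TC_0=\cat_0$ if and only if it is rationally a product of odd spheres.
\end{proposition}
\begin{proof}
Put $\kappa=\cat(\Lambda V)-m+n\geq0$, and write $\sum f_a(h)\hat e_a=\sum h_iB_i(h)$. The Koszul complex of this element is a copy of $\Lambda V$. In it, $B_1\cdots B_n$ is cohomologous to a cocycle $\omega(h)\in\Q[h]\otimes\Lambda^n(\hat e_a)$ whose coefficients have order $\geq\kappa$.

We use \eqref{taylor} over $\Q[s]/(s^2)$, this time taking for $\Phi(X)$ the result of replacing $x$ by $X$ in \eqref{D}. By minimality, $\Phi(sh)=\sum f_a((1+s)h)\hat e_a$. Therefore
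$$\Omega_0+s\Omega_1=(1+s)^nA_1(s)\cdots A_n(s)\,\omega\bigl((1+s)h\bigr)$$
is a cocycle, cohomologous to $\prod A_i(s)\prod(1+s)B_i((1+s)h)$. By Lemma \ref{det}, $\Omega_0$ is fundamental and $\Omega_1$ is a coboundary. Both have weight $\geq\kappa-n$, and $\Omega_1\equiv(n+\kappa)\Omega_0$ modulo higher weight. So $\Omega_0-\Omega_1/(n+\kappa)$ is a fundamental cocycle in $I^{\cat(\Lambda V)+1}$.

When $n=0$, a pure model has $d=0$, and both invariants equal $m$.
\end{proof}

\section{The case of constant length}\label{sec5}
We now suppose that $(\Lambda V,d)$ is pure and elliptic, that $n\geq1$, and that the $f_a$ are forms of degree $k$. By \eqref{LM},
$$2\cat(\Lambda V)+\chi_\pi(\Lambda V)=m-n+2n(k-1).$$
The complex $\cC$ is also graded by the degree of the polynomial coefficients. By Lemma \ref{det}, we only need to consider fundamental cocycles $c\in\cC^{2n}$ whose coefficients are forms of degree $2n(k-1)$.

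Let $c^{i,j}$ be the component of $c$ with $i$ factors $e_a$ and $j$ factors $\hat e_a$. After a general linear change, $f_1,\dots,f_n$ is a regular sequence. So is the sequence formed by $f_i(x)$ and $f_i(x+h)-f_i(x)$ for $i\leq n$. Lemma \ref{det}(ii) gives
\begin{equation}\label{nn}
c^{n,n}\neq0 .
\end{equation}
The monomials of $c^{n,n}$ have weight at most $2n(k-1)-n$. We thus recover the upper bound of \cite{HRV2}.

\subsection{The case of equality}
Theorem \ref{thA} is immediate for $n=0$. For $n\geq1$, it follows from Corollary \ref{parity} and the next statement.

\begin{theorem}\label{equality}
We have $\TC(\Lambda V)=2\cat(\Lambda V)+\chi_\pi(\Lambda V)$ if and only if $k=2$ or $(\Lambda V,d)$ is formal.
\end{theorem}
\begin{proof}
The formal case is \cite[Theorem 1.1]{HRV1}. For $k=2$, the lower bound of Theorem \ref{lower} meets the upper bound.

Conversely, suppose that equality holds and that $k\geq3$. By Proposition \ref{weight}, we can choose $c$ of weight $\geq2n(k-1)-n$. Then $c^{n-1,n+1}=0$, and the coefficients of $c^{n,n}$ are polynomials in $h$ alone. Write
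$$\sum_a\bigl(f_a(x+h)-f_a(x)\bigr)\hat e_a=\sum_\beta x^\beta\theta_\beta(h).$$
The $(n,n+1)$ component of $Dc=0$ gives $\theta_\beta\,c^{n,n}=0$ for every $\beta$. By \eqref{nn}, the $\theta_\beta$ annihilate a non-zero element of $\Q(h)\otimes\Lambda^n(\hat e_a)$. Hence they span a space of dimension at most $n$ over $\Q(h)$.

Let $U$ be the complex span of the $f_a$. We have shown that, for every $p\in\C^n$, the map $f\mapsto f(x+p)-f(x)$ has rank at most $n$ on $U$. Its kernel is that of the directional derivative $\partial_p$. On the other hand,
$$\partial_p^{k-1}f=(k-1)!\sum_i x_i\frac{\partial f}{\partial x_i}(p).$$
The map $(f_1,\dots,f_m)\colon\C^n\to\C^m$ is finite, so its Jacobian matrix has rank $n$ on a dense open set $O$. For $p\in O$, the operator $\partial_p^{k-1}$ therefore has rank $n$ on $U$. Comparing ranks, we get
\begin{equation}\label{kernels}
\ker(\partial_p|_U)=\ker(\partial_p^{k-1}|_U),\qquad p\in O.
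\end{equation}

These kernels form a vector bundle on $O$, of rank $\dim U-n$. Let $p\mapsto g_p$ be a local holomorphic section. Differentiating $\partial_pg_p=0$ with respect to $p$, in a direction $q$, gives
$$\partial_qg_p+\partial_p\dot g=0\qquad\text{for some }\dot g\in U.$$
Apply $\partial_p^{k-2}$. As $k\geq3$, the first term disappears, and $\partial_p^{k-1}\dot g=0$. By \eqref{kernels}, $\partial_p\dot g=0$. Hence $\partial_qg_p=0$ for every $q$, which means that $g_p=0$.

We conclude that $\dim U=n$. So $(\Lambda V,d)$ is the tensor product of an elliptic model with $\chi_\pi=0$ and of an exterior algebra with zero differential. It is therefore formal.
\end{proof}

\subsection{Sharpness of the lower bound}
Let $\mathfrak m=(x_1,\dots,x_n)$, and consider the Koszul complex of a basis of the forms of degree $r$. Green's theorem \cite{G} (see \cite[Corollary 2.5]{BCR}) says that its homology $H_l(\mathfrak m^r)$ vanishes in degrees $\geq lr+l+r$. In the Koszul cochain complex, we give the exterior generators degree $-r$. Its cohomology $H^j(\mathfrak m^r)$ is zero for $j<n$. By duality \cite[Proposition 4.4]{BCR}, $H^{n+l}(\mathfrak m^r)_\rho$ has the same dimension as $H_l(\mathfrak m^r)_{-n-\rho}$. For $r=k-1$ we obtain
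\begin{equation}\label{green}
H^{n+l}(\mathfrak m^{k-1})_\rho\neq0\quad\Longrightarrow\quad l\geq0\ \text{ and }\ \rho\geq-n-(l+1)k+2 .
\end{equation}

\begin{theorem}\label{sharp}
If $dV^{odd}=\Lambda^kV^{even}$, then $\TC(\Lambda V)=m-n+N(n,k)$.
\end{theorem}
\begin{proof}
Put $w=\TC(\Lambda V)-m$. By Theorem \ref{lower} and Corollary \ref{parity}, it suffices to prove $w\leq(n+1)k-2-n$. Suppose the contrary, and choose $c$ as above, of weight $\geq w$. Its part $c_w$ of weight exactly $w$ is a cocycle for the weight zero part of $D$, namely
$$D_0=\sum_af_a(x)e_a+\sum_a\partial_hf_a(x)\hat e_a .$$
We will show that $c_w=D_0b$, where $b$ can be taken of weight $w$. Then $c-Db$ has weight $\geq w+1$, contrary to Proposition \ref{weight}.

Define a grading $\rho$ by $\rho(x_i)=1$, $\rho(h_i)=0$, $\rho(e_a)=-k$ and $\rho(\hat e_a)=1-k$. It is preserved by $D_0$, and $c_w$ is homogeneous with
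$$\rho(c_w)=-2n-w<-n-(n+1)k+2 .$$
Let $K$ be the component of $(\cC,D_0)$ in this $\rho$-degree. It is a bounded complex of finitely generated free $\Q[h]$-modules.

Specialize $h$ to a point $p\neq0$ of $\C^n$. The $\partial_pf_a$ span all the forms of degree $k-1$. After a homogeneous change of basis over $\C[x]$, the specialization of $(\cC,D_0)$ is thus the tensor product of two complexes. One is the Koszul cochain complex of $\mathfrak m^{k-1}$. The other is an exterior algebra with zero differential, on generators with $\rho\geq-k$. By \eqref{green}, the cohomology of this product in exterior degrees $\leq2n$ has $\rho\geq-n-(n+1)k+2$.

Hence every fibre of $K$ away from the origin is exact in degrees $\leq2n$. The same is then true of $K[h_i^{-1}]$ and of its further localizations. It follows that $H^{2n}(\check K)\to H^{2n}(K)$ is onto, where $\check K$ is the total complex of
$$K\to\bigoplus_i K[h_i^{-1}]\to\cdots\to K[(h_1\cdots h_n)^{-1}].$$
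Up to a shift, $\check K$ is quasi-isomorphic to the cokernel of the last arrow. In this cokernel every $h_i$ has a negative exponent, so all weights are negative. Since $w>0$, the cocycle $c_w$ is a coboundary.
\end{proof}

The following example completes the proof of Theorem \ref{thB}.

\begin{example}
Choose integral linear forms $\ell_1,\dots,\ell_m$ in $n$ variables, among them the $n$ coordinates, whose $k$-th powers span all the forms of degree $k$. Let the torus $T^n$ act on $(S^{2k-1})^m\subset(\C^k)^m$ through the characters $\ell_a$. The action is free, and the quotient $S$ is a simply connected homogeneous space of $SU(k)^m$. Its minimal model has $|x_i|=2$ and $dy_a=\ell_a^k$. Therefore
$$\cat_0(S)=m+n(k-2),\qquad \TC_0(S)=m-n+N(n,k).$$
The formal space $S'=(\C P^{k-1})^n\times(S^{2k-1})^{m-n}$ has the same dimension, homotopy groups and rational category as $S$. However,
$$\TC_0(S')-\TC_0(S)=2n(k-1)-N(n,k)\geq(n-1)(k-2).$$
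For $k=3$ and the forms $x_1,x_2,x_1+x_2,x_1-x_2$, both manifolds have dimension $18$ and rational category $6$, while $\TC_0(S)=8$ and $\TC_0(S')=10$.
\end{example}

\section{Failure of the upper bound}\label{sec6}
Let $L$ be a large integer. By a \emph{block} we mean the pure elliptic model with even generators $x,\xi$ of degree $2$ and $u,v$ of degree $2L$, and with six odd generators whose differentials are
\begin{align*}
g_1&=\xi^2-x^2,& g_2&=\xi v-xu,& g_3&=u^3,\\
f_1&=x^{L+1}u,& f_2&=x^Lu^2+x^{3L},& f_3&=v^L .
\end{align*}
The generator with differential $f_j$ is denoted by $y_j$. Take the tensor product of two blocks, distinguished by an index $i=1,2$, and put $x_0=x_1+x_2$. Adjoin a generator $\xi_0$ of degree $2$ and an odd generator with differential
$$g_0=\xi_0^2-x_0^2 .$$
In this section $(\Lambda V,d)$ denotes the resulting model. It is pure and elliptic, with $n=9$, $m=13$ and $\chi_\pi=-4$. Theorem \ref{thC} follows from the next result.

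\begin{theorem}\label{counter}
For all sufficiently large $L$,
$$\cat(\Lambda V)\leq6L+11\qquad\text{and}\qquad\TC(\Lambda V)\geq12L+20 .$$
\end{theorem}

Unless we say otherwise, the degree of a polynomial now means its word length. We write $z$ for the nine even generators of $V$, $h$ for those of $\hat V$, and $g$ for the seven relations of the first kind. The polynomials $g$ do not depend on $L$.

\subsection{The category}
\begin{lemma}\label{catbound}
We have $\cat(\Lambda V)\leq6L+11$.
\end{lemma}
\begin{proof}
We first consider one block. It maps quasi-isomorphically onto $R\otimes\Lambda(y_1,y_2,y_3)$, where $R=\Q[x,\xi,u,v]/(g_1,g_2,g_3)$. This ring is a graded complete intersection of dimension one. It is supported on the $v$-axis and on the two lines $\xi=\pm x$, $u=v=0$.

Let $\tilde R$ be obtained by inverting the homogeneous non-zero-divisors. It is a product of three graded rings, one for each line. The quotient $\tilde R/R$ is the top local cohomology of $R$, and it vanishes in degrees greater than $(2+2+3)-4=3$ \cite[\S3.6]{BH}. In the factor of the $v$-axis we have $1=v^{-L}f_3$, and in the other two
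$$1=x^{-3L}f_2-ux^{-3L-1}f_1 .$$
So $1=\sum a_jf_j$ in $\tilde R$, where the $a_j$ have degrees $\geq-3L$.

Suppose the block has a fundamental cocycle of word length $\geq p$. We may assume that each of its terms has two odd factors. Its image is a cocycle $\sum c_je_j$ in the Koszul cochain complex of the $f_j$ over $R$. It is not a coboundary, and the $c_j$ have order $\geq p-2$. The relations $c_jf_l=c_lf_j$ give $c_l=\phi f_l$, where $\phi=\sum a_jc_j$. Thus $\phi\notin R$, and so $p-2-3L\leq3$. A block therefore has category at most $3L+5$.

The tensor product $\Lambda Z$ of the two blocks has category at most $6L+10$. The quasi-isomorphism
$$\Lambda V\longrightarrow\Lambda Z[\xi_0]/(g_0)=\Lambda Z\oplus\xi_0\Lambda Z$$
preserves word length. Taking the coefficient of $\xi_0$ in the image of a fundamental cocycle, we get $\cat(\Lambda V)\leq\cat(\Lambda Z)+1$.
\end{proof}

\subsection{A lifting lemma}
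Let $T=\Q[z,z']/(g,g')$, and let $Y$ be spanned by the twelve generators $y_j,\hat y_j$ of the two blocks. There is a surjective quasi-isomorphism
$$\pi\colon E\longrightarrow T\otimes\Lambda Y .$$
A cocycle in $\pi(I^p)$ need not lift to a cocycle in $I^p$. We remove this difficulty by multiplying by a fixed power of the sextic
$$\psi(h)=\prod_{i=1,2}\hat\xi_i\,(\hat\xi_i^{\,2}-\hat x_i^{\,2}).$$

\begin{lemma}\label{lifting}
There is an integer $q$, independent of $L$, with the following property for all large $L$. If $\Omega\in\pi(I^p)$ is a cocycle, then $\psi^q\Omega$ is the image of a cocycle in $I^{p+6q}$.
\end{lemma}
\begin{proof}
Consider the extended Rees algebra $\bigoplus_{j\in\mathbb Z}I^jt^{-j}\subset E[t^{\pm1}]$, and put $\tilde h=h/t$. This algebra has the form $\cR\otimes\Lambda\tilde Y$. Here $\tilde Y$ is spanned by the $y_j$ and $\hat y_j/t$, and $\cR$ is the Koszul complex over $\Q[t,z,\tilde h]$ of the polynomials
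$$g(z),\qquad \bigl(g(z+t\tilde h)-g(z)\bigr)/t .$$
Grade $\cR$ by giving $t$ and $z$ degree $1$, giving $\tilde h$ degree $0$, and giving each odd generator the degree of its differential. The ideal $\cK=\ker(\cR\to T[t^{\pm1}])$ is graded. Neither $\cR$ nor $\cK$ depends on $L$.

The $\Q[t,z,\tilde h]$-module $H(\cK)$ is finitely generated. It is annihilated by the displayed polynomials, and it vanishes when $t$ is inverted. Its support thus lies in the set
$$t=0,\qquad g(z)=0,\qquad \partial_{\tilde h}g(z)=0 .$$
We claim that $\psi(\tilde h)=0$ at every point of this set with $z\neq0$. If $x_i\neq0$ for $i=1$ or $2$, the relation $g_1$ gives $\tilde\xi_i=\pm\tilde x_i$. If $x_1=x_2=0$, then all the $\xi_i$ and $u_i$ vanish, some $v_i$ does not, and the relation $g_2$ gives $\tilde\xi_i=0$. This proves the claim.

By the Nullstellensatz, $t$ and all the products $\psi(\tilde h)z_j$ act nilpotently on $H(\cK)$. By finite generation, there are $q_0$ and $\rho_0$ such that $\psi(\tilde h)^{q_0}$ annihilates $H(\cK_{\geq\rho_0})$. Filter the complex $\cK_{\geq\rho_0}\otimes\Lambda\tilde Y$ by word length in $\tilde Y$. There are thirteen layers, so its cohomology is annihilated by $\psi(\tilde h)^q$, where $q=13q_0$.

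Now take $L>\rho_0$, and lift $\Omega$ to an element $\tilde\Omega$ of $I^p\cap(\Q[z,h]\otimes\Lambda Y)$. Every term of $d\tilde Y$ has degree $\geq L-1$. Since $\Omega$ is a cocycle, it follows that $d(t^{-p}\tilde\Omega)$ lies in $\cK_{\geq\rho_0}\otimes\Lambda\tilde Y$. Hence
$$d(t^{-p-6q}\psi^q\tilde\Omega)=d\Xi\qquad\text{for some }\Xi\in\cK\otimes\Lambda\tilde Y.$$
Let $\Xi_0$ be the coefficient of $t^{-p-6q}$ in $\Xi\in E[t^{\pm1}]$. It belongs to $I^{p+6q}\cap\ker\pi$, and $\psi^q\tilde\Omega-\Xi_0$ is the desired cocycle.
\end{proof}

\subsection{The component $\Gamma$}
Let $\mathfrak a\subset T$ be generated by the ten linear forms
$$\xi_i+x_i,\quad\xi_i'-x_i'\quad(i=0,1,2),\qquad v_i+u_i,\quad v_i'-u_i'\quad(i=1,2).$$
Its zero set $\Gamma$ is an irreducible component of $\operatorname{Spec}T$, and
$$\bar T=T/\mathfrak a=\bigotimes_{i=1,2}\Q[x_i,u_i,x_i',u_i']/(u_i^3,u_i'^3).$$
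In $\bar T$ we have $\hat\xi_i=x_i'+x_i$ and $\hat v_i=u_i'+u_i$. So the graded map $\Q[h]\to\bar T$ is onto. This is what will allow us to convert word length into powers of $I$.

The determinant expressing the ten quadrics among $g,g'$ in terms of the ten linear forms is
$$G=(\xi_0-x_0)(\xi_0'+x_0')\prod_{i=1,2}\xi_i(\xi_i-x_i)\,\xi_i'(\xi_i'+x_i').$$
By Cramer's rule $G\mathfrak a=0$. Multiplication by $G$ therefore defines a chain map
\begin{equation}\label{gysin}
\bar T\otimes\Lambda Y\longrightarrow T\otimes\Lambda Y .
\end{equation}
The source is quasi-isomorphic to a pure elliptic model, in which the cubes of $u_i,u_i'$ are differentials of odd generators.

The map \eqref{gysin} sends a fundamental cocycle to a fundamental cocycle. To see this, apply Lemma \ref{det} to $E$, using as variables the ten linear forms and $x_i,u_i,x_i',u_i'$. For the last eight variables, choose the factors from a decomposition of $D$ restricted to the zero set of the linear forms. The operators $e_a$ attached to the quadrics then occur only in the first ten factors, and their product has coefficient $\pm G$. The map $\pi$ retains only the terms containing all the $e_a$ attached to $g,g'$, which proves the assertion.

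Choose a form $G_h\in\Q[h]$ of degree $10$ with the same image in $\bar T$ as $G$.

\begin{lemma}\label{separation}
There is a form $\Theta\in\Q[h]$, independent of $L$ and not identically zero on $\Gamma$, such that
$$Gb+\sigma(Gb)=G_hb\quad\text{in }T$$
for every form $b\in\Theta\,\Q[h]$ of even degree.
\end{lemma}
\begin{proof}
The components of $\operatorname{Spec}T$ are linear spaces of dimension $4$. The map $h=z'-z$ sends $\Gamma$ isomorphically onto the space $H$ with coordinates $\hat x_1,\hat x_2,\hat\xi_1,\hat\xi_2$ and equations
$$\hat u_i=\hat v_i=0,\qquad\hat\xi_0=\hat\xi_1+\hat\xi_2 .$$
A component with image $H$ cannot involve a $v$-axis. So it satisfies $\xi_i=\epsilon_ix_i$ and $\xi_i'=\epsilon_i'x_i'$ for some signs $\epsilon_i,\epsilon'_i$. The last equation of $H$ makes these signs independent of $i$. The independence of $\hat\xi_1$ and $\hat x_1$ then gives $\epsilon'_i=-\epsilon_i$. Thus the component is $\Gamma$ or $\sigma\Gamma$.

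For each of the other components, choose a linear form in $h$ which vanishes on it but not on $\Gamma$. Let $\Theta$ be a power of their product which is zero in the localizations of $T$ at the corresponding minimal primes.

The ring $T$ is a complete intersection, so it suffices to check the identity at each minimal prime. The relation $G\mathfrak a=0$ shows that $G$ is zero at every minimal prime except that of $\Gamma$. At the prime of $\Gamma$, the element $G$ is a unit, so $\mathfrak a$ is zero and $G=G_h$. The identity therefore holds there. It holds at $\sigma\Gamma$ because both sides are fixed by $\sigma$. At the remaining minimal primes both sides vanish.
\end{proof}

\subsection{The fundamental cocycle}
\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{catbound}, only the bound on $\TC$ remains. In the factor of $\bar T\otimes\Lambda Y$ belonging to one block, put
$$P=f_1f_1'(f_1+f_1'),\qquad Q=f_1^2+f_1f_1'+f_1'^2,$$
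and
$$\omega=P\,\hat y_1\hat y_2+(x'^{3L}-x^{3L})\,Q\,y_1y_1' .$$
Since $u^3=u'^3=0$, we have
$$P(f_1'-f_1)=0,\qquad P(f_2'-f_2)=P(x'^{3L}-x^{3L}),\qquad Qf_1=Qf_1'=P .$$
Hence $\omega$ is a cocycle. Its two coefficients have degrees $3L+6$ and $5L+4$.

On $\Q[x,u]/(u^3)\otimes\Lambda(y_1,y_2)$, let $\lambda$ be the sum of the coefficients of $x^{3L-1}u^2y_1$ and of $x^{3L}uy_2$. This linear form vanishes on every $b(f_1y_2-f_2y_1)$, and so on all coboundaries. It is concentrated in cohomological degree $14L-1$, which is the formal dimension of this algebra. For a monomial $b$ of degree greater than $L-2$, the second term of $b\omega$ has too high a degree to contribute to $\lambda\otimes\lambda$. Expanding the first term gives
\begin{equation}\label{pairing}
(\lambda\otimes\lambda)(b\omega)=
\begin{cases}
\pm1&\text{if }b=x^{2L-1}x'^{L-3}\text{ or }b=x^{L-3}x'^{2L-1},\\
0&\text{otherwise.}
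\end{cases}
\end{equation}

Let $q$ and $\Theta$ be given by Lemmas \ref{lifting} and \ref{separation}. The form $\psi^q\Theta$ is not identically zero on $\Gamma$. So its image in $\bar T$ contains a monomial $b_0$ in the $x_i,x_i'$ alone, with a non-zero coefficient. As $b_0$ does not depend on $L$, for large $L$ we can define the monomial
$$b_1=b_0^{-1}\prod_{i=1,2}x_i^{2L-1}x_i'^{L-3},$$
and its exponents in $x_1$ and $x_2$ exceed $L-2$.

Let $\omega_i$, $P_i$ and $y_{j,i}$ denote the copies of $\omega$, $P$ and $y_j$ in the $i$-th block. Since $f_3=f_3'=0$ in $\bar T$, the element
$$b_1\,\omega_1\omega_2\;y_{3,1}\hat y_{3,1}\,y_{3,2}\hat y_{3,2}$$
is a cocycle of $\bar T\otimes\Lambda Y$. Represent it by $\Omega_0\in\Q[h]\otimes\Lambda Y$, lifting $b_1$ and the coefficients of the $\omega_i$ to forms in $h$ of the same degrees.

By \eqref{pairing}, exactly one monomial of $\psi^q\Theta b_1$, namely $b_0b_1$, contributes to the top class of $\bar T\otimes\Lambda Y$. So the component of $\psi^q\Theta\Omega_0$ in the formal dimension is fundamental. By \eqref{gysin}, the same holds for $\psi^qG\Theta\Omega_0$ in $T\otimes\Lambda Y$. Now consider the cocycle
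$$\Omega=G\Theta\Omega_0+\sigma(G\Theta\Omega_0).$$
The involution $\sigma$ fixes $\psi$, and it fixes the top class because $m-n=4$. Hence the component of $\psi^q\Omega$ in the formal dimension of $E$ is fundamental.

We claim that $\Omega\in\pi(I^{12L+20-6q})$. The product of the first terms of $\omega_1$ and $\omega_2$ contributes to $\Theta\Omega_0$ the term $b\,\Upsilon$, where
$$b=\Theta b_1P_1P_2,\qquad\Upsilon=\prod_{i=1,2}\hat y_{1,i}\,\hat y_{2,i}\,y_{3,i}\,\hat y_{3,i}.$$
Here $b\in\Theta\,\Q[h]$ has the even degree $12L+4-6q$, and $\Upsilon\in I^6$ is fixed by $\sigma$. By Lemma \ref{separation}, the corresponding part of $\Omega$ is
$$G_h\,b\,\Upsilon\in\pi(I^{10+(12L+4-6q)+6}).$$
The other terms of $\Theta\Omega_0$ have coefficients in $\Q[h]$ of degree at least $\deg b+2L-2$. For $L\geq9$, these terms and their images under $\sigma$ also lie in $I^{12L+20-6q}$. This proves the claim.

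By Lemma \ref{lifting}, $\psi^q\Omega$ lifts to a cocycle in $I^{12L+20}$. The component of this lift in the formal dimension of $E$ is fundamental. We conclude that $\TC(\Lambda V)\geq12L+20$.
\end{proof}

\section{Spaces which are not pure}
We first extend \eqref{dimV} to all coformal elliptic spaces.

\begin{proposition}
If $(\Lambda V,d)$ is elliptic and $dV\subset\Lambda^2V$, then $\TC(\Lambda V)\geq\dim V$.
\end{proposition}
\begin{proof}
The model is the cochain algebra of a finite dimensional, positively graded Lie algebra $\mathfrak g$. By ellipticity, $[\gamma,\gamma]\neq0$ for every non-zero $\gamma$ of odd degree.

We claim that every bracket of three odd elements vanishes. Otherwise, let $\gamma=[[a,b],c]$ be a non-zero bracket of this kind, of maximal degree. By maximality, $[[a,b],\gamma]$, $[a,[c,\gamma]]$ and $[b,[c,\gamma]]$ are zero. The Jacobi identity then gives
$$[\gamma,\gamma]=[[a,b],[c,\gamma]]=[a,[b,[c,\gamma]]]+[b,[a,[c,\gamma]]]=0,$$
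a contradiction.

It follows that the ideal $\mathfrak g_{odd}\oplus[\mathfrak g_{odd},\mathfrak g_{odd}]$ has a pure cochain algebra $\Lambda W$. We have $\Lambda W=\Lambda V/(U)$, where $\Lambda U$ is a sub-model with only odd generators. The criterion recalled in Section \ref{sec2} shows that $\Lambda W$ is elliptic. By \eqref{dimV} and Proposition \ref{weight}, some fundamental cocycle of $\Lambda W\otimes\Lambda W$ lifts to an element of $I^{\dim W}$.

Multiply this lift by the product of a basis of $U\oplus\hat U$. We obtain a cocycle in $I^{\dim V}$. It represents the top class in the spectral sequence of the extension $\Lambda U\otimes\Lambda U\to E$, and so it is fundamental.
\end{proof}

The two examples below show that purity cannot simply be dropped from Theorems \ref{thA} and \ref{thB}.

\begin{example}
Let $r\geq1$, and take cocycles $x,a_1,b_1,\dots,a_r,b_r$ with $|x|=4$, $|a_i|=3$ and $|b_i|=5$. Adjoin $y$ with $dy=x^2-\sum a_ib_i$. This model is elliptic, formal and coformal. It has $\cat=2r+1$ and $\chi_\pi=-2r$. Since $[x]^{2r+1}\neq0$, we have $[\hat x]^{4r+2}\neq0$. Therefore $\TC=2\cat$, which exceeds $2\cat+\chi_\pi$ by $2r$.
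\end{example}

\begin{example}
Take generators $x_i$, $y_{ij}=y_{ji}$ and $z_{ij}=z_{ji}$, for $1\leq i,j\leq3$, of degrees $2$, $3$ and $7$. Set
$$dx_i=0,\qquad dy_{ij}=x_ix_j,\qquad dz_{ij}=\sum_{\tau\in\mathfrak S_3}\operatorname{sgn}(\tau)\,x_{\tau(1)}\,y_{i\tau(2)}\,y_{j\tau(3)} .$$
This model is elliptic, with $\dim V=15$. We show that $\TC(\Lambda V)\leq13$.

By Corollary \ref{parity} and Proposition \ref{weight}, it suffices to rule out a fundamental cocycle $\Omega\in I^{15}$. The group $SL_3$ acts on the model, and by complete reducibility we may take $\Omega$ invariant. Let $\Lambda W=\Lambda(x_i,y_{ij})$. The coefficient $\alpha$ of $\prod z_{ij}\hat z_{ij}$ in $\Omega$ is an invariant fundamental cocycle of $\Lambda W\otimes\Lambda W$, lying in $I^9$. The coefficient $\beta$ of the same product with $\hat z_{11}$ omitted lies in $I^{10}$, and
$$d\beta=\pm\,\alpha\,d\hat z_{11}.$$
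Set $x=0$ in this equation, and keep the terms of length exactly $10$ in $\hat V$ which have eight odd factors. The left-hand side becomes zero, since $dy_{ij}\in(x)$ and $d\hat y_{ij}\in(x)+I^2$. We obtain
\begin{equation}\label{last}
\alpha^{3,3}\cdot(dz_{11})(h,y)=0 .
\end{equation}
Here $\alpha^{3,3}$ is the component with three factors $y_{ij}$ and three factors $\hat y_{ij}$. Its coefficients are sextics in $h$, and it is non-zero by \eqref{nn}.

As a representation of $SL_3$, $\Lambda^3(S^2\Q^3)$ is the sum of $S^3\Q^3$ and its dual. Its tensor square contains $S^6\Q^3$ and the dual of $S^6\Q^3$ once each. So $\alpha^{3,3}$ is a non-zero multiple of $\omega(h,y)\,\omega(h,\hat y)$, where $\omega(x,y)$ is the fundamental cocycle of $\Lambda W$ given by $A_i=\frac12\partial D/\partial x_i$ in Lemma \ref{det}. At $h=(1,0,0)$, the element $\omega(h,y)$ is a non-zero multiple of $y_{22}y_{23}y_{33}$, while $(dz_{11})(h,y)=2y_{12}y_{13}$. This contradicts \eqref{last}.
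\end{example}

\end{document}
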